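\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pt}{\partial_t}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\wt}{\widetilde}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\mA}{\mathsf A}
\newcommand{\mB}{\mathsf B}
\newcommand{\mS}{\mathsf S}
\newcommand{\mZ}{\mathsf Z}
\newcommand{\mM}{\mathsf M}
\newcommand{\mf}{\mathsf f}
\newcommand{\mg}{\mathsf g}
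\newcommand{\mq}{\mathsf q}
\newcommand{\mb}{\mathsf b}
\newcommand{\mk}{\mathsf k}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Shock fronts with partial diffusion]{Multidimensional shock fronts in
partially diffusive hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct curved shock fronts, locally in time and in any dimension $d\ge2$, for
systems of balance laws in which diffusion acts on part of the unknowns. The diffused
unknowns are continuous across the front, while their flux and the other unknowns jump.
The only spectral hypothesis is Majda's uniform stability condition for the hyperbolic
system obtained by freezing the diffused unknowns. For piecewise smooth compatible data
of any size, we prove existence, uniqueness among piecewise Lipschitz fronts, continuous
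dependence and a continuation criterion. It follows that isothermal shocks of arbitrary
strength in a heat-conducting ideal gas are structurally stable. So are the isomagnetic
shocks of resistive magnetohydrodynamics for a polytropic gas, whatever the magnetic field.
\end{abstract}

\maketitle

A dissipative mechanism that acts on only some of the unknowns need not remove shock
waves. In an inviscid gas that conducts heat, a strong compression wave still contains a
jump of the density and of the velocity, across which the temperature is continuous. This
is the \emph{isothermal jump} of high-temperature gas dynamics, see \cite[\S95]{LL} and
\cite[Chap.~VII]{ZR}. Inviscid plasmas of finite conductivity carry similar
\emph{isomagnetic jumps} \cite{Mar}. Both models belong to the class
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt v+\partial_\alpha F^\alpha(U)=f(U,\nabla z),\\
&\pt W(U)+\partial_\alpha G^\alpha(U)
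=\partial_\alpha\bigl(Z^{\alpha\beta}(U)\partial_\beta z\bigr)+g(U,\nabla z).
\end{aligned}\right.
\end{equation}
Here $x\in\R^d$, repeated indices are summed from $1$ to $d$, the unknown $U=(v,z)$ ranges
in an open subset $\cU$ of $\R^{n_1}\times\R^{n_2}$, and all the nonlinearities are smooth.

For continuous data, the local theory of such systems is well developed, see
S.~Kawashima \cite{Kaw} and D.~Serre \cite{Se1,Se2}. For discontinuous data and no
diffusion, A.~Majda proved in \cite{Ma1,Ma2} that a curved shock persists for a short time
if it satisfies a uniform Lopatinski condition. His theorem was sharpened by
G.~M\'etivier \cite{Me01}, and a full account is given in \cite{BGS}.

Much less is known when a free discontinuity and a partial diffusion are both present. In
one space dimension, free boundary problems for coupled hyperbolic-parabolic systems were
studied by T.~Li, W.~Yu and W.~Shen \cite{LYS}. In several dimensions, J.~Strikwerda
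\cite{St} analyzed linear incompletely parabolic problems with a fixed boundary, and
X.~Gu and Y.~Wang \cite{GW} solved the Euler--Fourier equations with a material free
surface, which no mass crosses. To our knowledge, the existence of shock fronts without
symmetry for \eqref{sys} has remained open for $d\ge2$, even for the ideal gas.

We prove that Majda's theorem extends to \eqref{sys}, and that stability only has to be
tested on the \emph{reduced system}
\begin{equation}\label{red}
\pt v+\partial_\alpha F^\alpha(v,z)=0,\qquad z\ \text{constant},
\end{equation}
which also appears in Serre's study \cite{Se1} of the structure of viscous systems. The
problem does not split into two independent ones. The parabolic equation has coefficients
that jump across an unknown surface, and a source carried by that surface. Hence $\nabla z$
is discontinuous and no smoother than $v$, on which it acts in return. We shall see that
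the traces controlled by Majda's estimate are just those that the parabolic energy method
requires, and that the coupling is weak in one of its two directions.

\section{Results}\label{s:results}

Throughout the paper $d\ge2$. We fix a state at infinity $\bar U\in\cU$ such that
$f(\bar U,0)=0$ and $g(\bar U,0)=0$. We set $A^\alpha=\partial_vF^\alpha$ and, for
$\xi\in\R^d$, we write $A(\xi)=\xi_\alpha A^\alpha$, $F(\xi)=\xi_\alpha F^\alpha$ and
$G(\xi)=\xi_\alpha G^\alpha$.

\medskip\noindent\textbf{Assumption A.}
\begin{enumerate}
\item The matrices $A^\alpha(U)$ admit a smooth Friedrichs symmetrizer, and the eigenvalues
of $A(\xi)$ have constant multiplicities for $U\in\cU$ and $\xi\neq0$.
\item The matrix $\partial_zW(U)$ is symmetric positive definite.
\item For each compact $K\subset\cU$, there are constant matrices $\bar Z^{\alpha\beta}$ and
$c>0$ such that
$$
Z^{\alpha\beta}(U)\pi_\beta\cdot\pi_\alpha\ge\bar Z^{\alpha\beta}\pi_\beta\cdot\pi_\alpha
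\quad\text{and}\quad
\xi_\alpha\xi_\beta\bar Z^{\alpha\beta}\lambda\cdot\lambda\ge c|\xi|^2|\lambda|^2
$$
for all $U\in K$, $\xi\in\R^d$ and $\lambda,\pi_1,\dots,\pi_d\in\R^{n_2}$.
\end{enumerate}
The last item makes the diffusion coercive even though $Z(U)$ is discontinuous. It holds
under the Legendre condition, and thus for Fourier's law.

\smallskip
The initial front $\Sigma$ is the boundary of a smooth bounded open set $\Omega^-$. We set
$\Omega^+=\R^d\setminus\overline{\Omega^-}$ and $\Omega=\Omega^+\cup\Omega^-$. We denote by
$\nu$ the unit normal pointing into $\Omega^+$, by $\jp a=a^+-a^-$ the jump, and we put
$$
Q_T=(0,T)\times\Omega,\qquad\Gamma_T=(0,T)\times\Sigma.
$$
Sobolev spaces on $\Omega$ or $Q_T$ thus measure regularity on each side separately. Let
$r_0>0$ be such that $(y,r)\mapsto y+r\nu(y)$ is a diffeomorphism from
$\Sigma\times(-r_0,r_0)$ onto its image. We look for the front in the form
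$$
\Sigma(t)=\{y+\psi(t,y)\nu(y):\ y\in\Sigma\},\qquad\psi(0,\cdot)=0.
$$
If $|\psi|\le r_1<r_0$, we choose $\chi\in C^\infty_c(-r_0,r_0)$, equal to $1$ near $0$, with
$r_1|\chi'|<1$, and we set
\begin{equation}\label{defX}
X(t,x)=x+\Psi(t,x)\nu(x),\qquad\Psi(t,y+r\nu(y))=\chi(r)\psi(t,y).
\end{equation}
Here $\Psi$ is extended by zero, and $\nu$ is extended to a smooth compactly supported field
with $|\nu|\le1$, constant along the normals near the support of $\chi$. Then $X(t,\cdot)$ is
a diffeomorphism of $\R^d$ that maps $\Sigma$ onto $\Sigma(t)$.

\begin{definition}\label{d:front}
A \emph{front solution} on $[0,T]$ is a pair $(U,\psi)$ such that
$\psi\in W^{2,\infty}(\Gamma_T)$, $\psi(0,\cdot)=0$, $\sup|\psi|<r_0$, $U$ ranges in a compact
subset of $\cU$,
$$
U\circ X-\bar U\in W^{1,\infty}(Q_T)\cap H^1(Q_T),
$$
$z$ is continuous, and \eqref{sys} holds in $\mathcal D'((0,T)\times\R^d)$. It is
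\emph{smooth} if $\psi\in H^\infty(\Gamma_T)$ and $U\circ X-\bar U\in H^\infty(Q_T)$.
\end{definition}

This does not depend on the choice of $\chi$. If $(-\sigma,N)$ is a space-time normal to the
front, with $N$ pointing to the $+$ side, then the jump relations are
\begin{equation}\label{RH}
\jp z=0,\qquad\sigma\jp v=\jp{F(N)},\qquad
\jp{N_\alpha Z^{\alpha\beta}\partial_\beta z}=\jp{G(N)}-\sigma\jp W.
\end{equation}
The first two say that $(v^\pm,z,\sigma,N)$ is a planar discontinuity of \eqref{red}. Let
$A^\pm$ denote the values of $A$ at $(v^\pm,z)$. For $\re\tau>0$ and $\eta\perp N$, let
$\E^\pm(\tau,\eta)$ be the space of values $a(0)$ of the solutions of
\begin{equation}\label{ode}
\tau a+iA^\pm(\eta)a+(A^\pm(N)-\sigma)\frac{da}{dr}=0
\end{equation}
that tend to $0$ as $r\to\pm\infty$.

\begin{definition}[Majda \cite{Ma1}]\label{d:stable}
A solution $(v^\pm,z,\sigma,N)$ of $\sigma\jp v=\jp{F(N)}$ is a \emph{uniformly stable shock}
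of \eqref{red} if the matrices $A^\pm(N)-\sigma$ are invertible, if
$\dim\E^++\dim\E^-=n_1-1$, and if there is $c>0$ such that
\begin{equation}\label{majda}
\bigl|(\tau\jp v+i\jp{F(\eta)})\phi-\jp{(A(N)-\sigma)a}\bigr|
\ge c\bigl((|\tau|+|\eta|)|\phi|+|a^+|+|a^-|\bigr)
\end{equation}
for all $\re\tau>0$, $\eta\perp N$, $\phi\in\mathbb C$ and $a^\pm\in\E^\pm(\tau,\eta)$.
\end{definition}

Note that \eqref{majda} forces $\jp v\neq0$. The equations off the front, together with the
component along $\jp v$ of the second relation in \eqref{RH}, then determine from the data
the Taylor series of $(U\circ X,\psi)$ at $t=0$ (see Subsection \ref{ss:app}). As usual, the
data are called \emph{compatible} if these series satisfy all of \eqref{RH}. This is
necessary for a smooth front solution to exist.

\medskip\noindent\textbf{Assumption B.}
\begin{enumerate}
\item $U_0-\bar U\in H^\infty(\Omega)$, and $U_0$ ranges in a compact subset of $\cU$.
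\item $\jp{z_0}=0$ and, at each point of $\Sigma$, there is a speed $\sigma_0$ such that
$(v_0^\pm,z_0,\sigma_0,\nu)$ is a uniformly stable shock of \eqref{red}.
\item The data are compatible.
\end{enumerate}

Our main result is the following.

\begin{theorem}\label{t:main}
Under Assumptions \textbf{A} and \textbf{B}, there is $T>0$ with the following properties.
\begin{description}
\item[Existence] System \eqref{sys} has a smooth front solution $(U,\psi)$ on $[0,T]$ with
data $U_0$. At each point of the front, the jump is a uniformly stable shock of \eqref{red}.
\item[Uniqueness] It is the only front solution on $[0,T]$ with data $U_0$, in the sense of
Definition \ref{d:front}.
\item[Continuous dependence] If the data $U_0^m$ satisfy Assumption \textbf{B} and
$U_0^m-U_0\to0$ in $H^\infty(\Omega)$, then for large $m$ the corresponding solutions exist on
$[0,T]$, and $(U^m\circ X^m-U\circ X,\psi^m-\psi)\to0$ in
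$H^\infty(Q_T)\times H^\infty(\Gamma_T)$.
\item[Continuation criterion] Suppose that $(U,\psi)$ is a smooth front solution on $[0,T']$
for all $T'<T^*<\infty$ and that, on $[0,T^*)$,
\begin{enumerate}
\item $U$ stays in a compact subset of $\cU$, and $\sup|\psi|<r_0$;
\item $(v^\pm,z,\sigma,N)$, with $|N|=1$, stays in a compact set of uniformly stable shocks;
\item $\|U\circ X\|_{W^{1,\infty}(Q_{T^*})}+\|\psi\|_{W^{2,\infty}(\Gamma_{T^*})}<\infty$.
\end{enumerate}
Then $(U,\psi)$ extends as a smooth front solution beyond $T^*$.
\end{description}
\end{theorem}

The compatibility conditions mix the hyperbolic and the parabolic scalings, so it is not
obvious that they can be met. In fact they restrict neither the shape of the front nor the
states on its two sides.

\begin{proposition}\label{p:data}
Let Assumption \textbf{A} hold and let $U_0$ satisfy the first two items of Assumption
\textbf{B}. Then $U_0$ is the limit, in the norm of $L^\infty\cap H^1(\Omega)$, of data that
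satisfy all of Assumption \textbf{B}, have the same traces on $\Sigma$ as $U_0$, and coincide
with $U_0$ outside arbitrarily thin neighborhoods of $\Sigma$.
\end{proposition}

\begin{remark}
No smallness is required. The functions $W$, $G$ and $Z$ play no part in the stability
condition, and the first order system obtained by setting $Z=0$ need not be hyperbolic.
\end{remark}

\begin{remark}
The continuation criterion is the counterpart of M\'etivier's criterion \cite{Me01} for
hyperbolic shocks. It involves no second derivative of $z$.
\end{remark}

\begin{remark}
We do not treat shocks of \eqref{red} that are only weakly stable, and we do not look for the
minimal regularity of the data. For the ideal gases of Section \ref{s:appli}, every
compressive shock is uniformly stable.
\end{remark}

Section \ref{s:fixed} reduces the problem to a fixed interface and proves Proposition
\ref{p:data}. Theorem \ref{t:main} is proved in Section \ref{s:proof}, and applied in Section
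\ref{s:appli} to heat-conducting gases and resistive plasmas. Appendix \ref{a:ineq} contains
the inequalities that we need. Appendix \ref{a:kreiss} states the result on linear hyperbolic
boundary value problems on which we rely.

\medskip\noindent\textbf{Notation.}
A function on $Q_T$ or $\Gamma_T$ is \emph{flat} if it belongs to $H^\infty$ and all its time
derivatives, including that of order zero, vanish at $t=0$. For $\gamma\ge1$ and
$s\in\mathbb N$ we set
$$
\|a\|_s^2=\sum_{|\alpha|\le s}\|e^{-\gamma t}\partial_{t,x}^\alpha a\|^2_{L^2(Q_T)},
$$
and $|a|_s$ is the analogous norm on $\Gamma_T$. The symbol $\nabla$ is the spatial gradient,
$\nabla_\Sigma$ is the tangential gradient, and $\partial_\nu=\nu\cdot\nabla$. Constants $C$
never depend on $\gamma$ or $T$.

\section{Reduction to a fixed interface}\label{s:fixed}

\subsection{Straightening the front}
We still write $U=(v,z)$ for $U\circ X$. With a triple $u=(v,z,\psi)$ we associate the vectors
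\begin{equation}\label{vectors}
\bu=(v,z,\Psi,\pt\Psi,\nabla\Psi)\ \text{ on }Q_T,\qquad
h=(v^+,v^-,\psi,\pt\psi,\nabla_\Sigma\psi)\ \text{ on }\Gamma_T.
\end{equation}
Let $P=(P_{j\alpha})$ be the inverse of the Jacobian matrix of $X(t,\cdot)$, and let $J$ be
the determinant of that Jacobian matrix. Derivatives in the original variables become
$P_{j\alpha}\partial_j$ and $\pt-\pt\Psi\,\nu_\alpha P_{j\alpha}\partial_j$. On $\Sigma$, the
Jacobian matrix is $I+\psi\nabla\nu+\nu\otimes\nabla_\Sigma\psi$, where $\nabla\nu$ is
symmetric and annihilates $\nu$. So a space-time normal to the front is $(-\sigma,N)$, with
\begin{equation}\label{normal}
\sigma=\pt\psi,\qquad N=P^T\nu=\nu-(I+\psi\nabla\nu)^{-1}\nabla_\Sigma\psi.
\end{equation}
We expand $\pt W(U)$, eliminate $\pt v$ by means of the first equation, multiply by $J$ and
use Piola's identity. System \eqref{sys} becomes
\begin{equation}\label{fix}
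\left\{\begin{aligned}
&\pt v+\mA^j\partial_jv=\mf&&\text{in }Q_T,\\
&\mS\,\pt z-\partial_i(\mZ^{ij}\partial_jz+\mq^i)=\mM^j\partial_jv+\mg&&\text{in }Q_T,\\
&\mb=0,\qquad\jp z=0,\qquad\jp{\nu_i(\mZ^{ij}\partial_jz+\mq^i)}=\mk&&\text{on }\Gamma_T,
\end{aligned}\right.
\end{equation}
where $\mq=0$ for the moment and, with $z_\alpha=P_{j\alpha}\partial_jz$,
\begin{gather*}
\mA^j=P_{j\alpha}(A^\alpha-\pt\Psi\,\nu_\alpha I),\qquad\mS=J\partial_zW,\qquad
\mZ^{ij}=JP_{i\alpha}P_{j\beta}Z^{\alpha\beta},\\
\mM^j=JP_{j\alpha}(\partial_vW\,A^\alpha-\partial_vG^\alpha),\qquad
\mf=f-\partial_zF^\alpha z_\alpha,\\
\mg=J\bigl(g-\partial_vW\,\mf-(\partial_zG^\alpha-\pt\Psi\,\nu_\alpha\partial_zW)z_\alpha\bigr),\\
\mb=\pt\psi\jp v-\jp{F(N)},\qquad\mk=J\bigl(\jp{G(N)}-\pt\psi\jp W\bigr).
\end{gather*}
What matters is the list of arguments of these functions:
\begin{equation}\label{args}
\begin{aligned}
&\mA^j,\ \mS,\ \mZ^{ij},\ \mM^j,\ \mq^i&&\text{depend on }(t,x,\bu),\\
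&\mf,\ \mg&&\text{depend on }(t,x,\bu,\nabla z),\\
&\mb,\ \mk&&\text{depend on }(t,x,h,z).
\end{aligned}
\end{equation}
For a front solution that is merely Lipschitz, the second equation and the flux condition
hold together in the weak form: for a.e.\ $t$ and all $\varphi\in H^1(\R^d)$,
\begin{equation}\label{weak}
\int_\Omega\Bigl(\mS\,\pt z\cdot\varphi+(\mZ^{ij}\partial_jz+\mq^i)\cdot\partial_i\varphi\Bigr)
=\int_\Omega(\mM^j\partial_jv+\mg)\cdot\varphi-\int_\Sigma\mk\cdot\varphi.
\end{equation}

Set $\mB=\partial_h\mb$ and $\mA(\xi)=\xi_j\mA^j$. Consider a boundary state $(y,h,z)$, with
$y\in\Sigma$, at which $\mb$ need not vanish. For $\eta\perp\nu$, define stable subspaces as
before, now from the equation $\tau a+i\mA^\pm(\eta)a+\mA^\pm(\nu)\,da/dr=0$. We say that the
state satisfies \emph{Condition} (L) if the matrices $\mA^\pm(\nu)$ are invertible, if the
dimensions of these subspaces add up to $n_1-1$, and if for some $c>0$
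\begin{equation}\label{L}
|\mB\,(a^+,a^-,0,\tau\phi,i\eta\phi)|\ge c\bigl((|\tau|+|\eta|)|\phi|+|a^+|+|a^-|\bigr)
\end{equation}
for all $\re\tau>0$, $\eta\perp\nu$, $\phi\in\mathbb C$ and $a^\pm$ in these subspaces.

\begin{lemma}\label{l:L}
Condition {\rm(L)} is open, with a locally uniform constant $c$. If $\mb=0$, it is equivalent
to the uniform stability of $(v^\pm,z,\sigma,N)$.
\end{lemma}

\begin{proof}
The stable subspaces extend continuously to $\re\tau\ge0$, $|\tau|+|\eta|=1$, jointly with
the state (Appendix \ref{a:kreiss}). The first claim follows by compactness.

Next, for $\eta\perp\nu$, the vector $\xi=P^T\eta=(I+\psi\nabla\nu)^{-1}\eta$ is orthogonal to
$\nu$. Hence $\mA(\eta)=A(\xi)$ and $\mA(\nu)=A(N)-\sigma$. By \eqref{normal},
$$
\mB\,(a^+,a^-,0,\tau\phi,i\eta\phi)=(\tau\jp v+i\jp{F(\xi)})\phi-\jp{(A(N)-\sigma)a}.
$$
Write $\xi=\eta'+\lambda N$ with $\eta'\perp N$, and set $\tau'=\tau+i\lambda\sigma$. Since
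$N\cdot\nu=1$, the map $(\tau,\eta)\mapsto(\tau',\eta')$ is a real linear isomorphism, and it
preserves $\re\tau$. Multiplication by $e^{i\lambda r}$ turns the differential equation above
into \eqref{ode} at $(\tau',\eta')$, so the stable subspaces agree. Finally, $\mb=0$ gives
$\tau\jp v+i\jp{F(\xi)}=\tau'\jp v+i\jp{F(\eta')}$.
\end{proof}

\subsection{An approximate solution}\label{ss:app}
The first two lines of \eqref{fix} and the relation
$$
\pt\psi=\jp{F(N)}\cdot\jp v\,/\,|\jp v|^2
$$
express $\pt u$ in terms of $u$, its space derivatives and its traces. Differentiating them
formally in time defines $u_j=(v_j,z_j,\psi_j)=\pt^ju(0)$ for all $j\ge1$, starting from
$u_0=(U_0,0)$. These functions belong to $H^\infty$ and depend continuously on the data.
Compatibility means that $\sum t^ju_j/j!$ satisfies the last line of \eqref{fix} as a formal
series. In particular, $\jp{z_j}=0$.

Let $\vartheta\in C_c^\infty(-1,1)$ be equal to $1$ near $0$. If the numbers $\lambda_j\ge1$
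are large enough, then Borel's series
\begin{equation}\label{borel}
u^a=(v^a,z^a,\psi^a)=u_0+\sum_{j\ge1}\vartheta(\lambda_jt)\frac{t^j}{j!}u_j
\end{equation}
converges in $H^\infty$, and $u^a$ is uniformly close to $u_0$. Moreover $\jp{z^a}=0$, and
$u^a$ satisfies the other equations of \eqref{fix} up to flat errors.

The problem for $w=u-u^a$ again has the form \eqref{fix}--\eqref{args}. Indeed, let $\mZ_a$ be
the value of $\mZ$ at $u^a$. It suffices to evaluate all the functions at $u^a+w$, to set
$\mq^i=(\mZ^{ij}-\mZ_a^{ij})\partial_jz^a$, and to replace $\mf$, $\mg$ and $\mk$ by
\begin{gather*}
\mf-\pt v^a-\mA^j\partial_jv^a,\qquad
\mg+\mM^j\partial_jv^a-\mS\,\pt z^a+\partial_i(\mZ_a^{ij}\partial_jz^a),\\
\mk-\jp{\nu_i\mZ^{ij}_a\partial_jz^a}.
\end{gather*}
At $w=0$, the function $\mq$ now vanishes and $\mf,\mg,\mb,\mk$ are flat. We put
$$
R_s=\|(\mf,\mg)_{|w=0}\|_s+|(\mb,\mk)_{|w=0}|_s.
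$$

\subsection{Proof of Proposition \ref{p:data}}
We expand in the distance to the front, rather than in time. We use the original form of
\eqref{fix} and the coordinates $(y,r)$.

Take $\psi(t,y)=t\sigma_0(y)$. For small $t$, prescribe on $\Sigma$ the time independent values
$z^\pm=z_0$, $v^-=v_0^-$ and $\partial_rz^-=\partial_rz_0^-$. The matrix
$\partial_{v^+}\mb=-\mA^+(\nu)$ is invertible, so the implicit function theorem gives a smooth
$v^+(t,y)$ such that $\mb=0$ and $v^+(0,\cdot)=v_0^+$. The matrix $\nu_i\nu_j\mZ^{ij}$ is
invertible by Assumption \textbf{A}, so the flux condition then determines $\partial_rz^+$.

For the same reasons, the interior equations can be solved on each side for $\partial_rv$, and
then for $\partial_r^2z$, in terms of $(v,z,\partial_rz)$ and their derivatives in $(t,y)$.
This determines Taylor series in $r$ at $r=0^\pm$, with coefficients that are smooth in
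$(t,y)$. Borel's lemma yields a function $U^\sharp$, smooth on each side near $\Sigma$, which
satisfies the transmission conditions exactly, and the interior equations up to errors that
vanish to infinite order at $r=0$. Set
$$
U_0^\varepsilon=U_0+\chi(r/\varepsilon)\bigl(U^\sharp(0,\cdot)-U_0\bigr).
$$
Since $U^\sharp(0,\cdot)-U_0=O(|r|)$, the traces are unchanged and
$U_0^\varepsilon-U_0\to0$ in $L^\infty\cap H^1(\Omega)$. By induction on $j$, the coefficients
computed from $U_0^\varepsilon$ are such that $\psi_j=\pt^j\psi(0)$ and that
$(v_j,z_j)-\pt^jU^\sharp(0)$ vanishes to infinite order on $\Sigma$. Hence $U_0^\varepsilon$ is
compatible. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

In this section, $w=(v,z,\psi)$ denotes the \emph{perturbation} $u-u^a$. The vectors $\bw$ and
$h$ are associated with $w$ as in \eqref{vectors}, and \eqref{fix} refers to the problem for
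$w$. Let $\cE_T$ be the space of flat triples $w$ on $[0,T]$ such that $\jp z=0$.

We say that $w$ is \emph{admissible} if $\|\bw\|_{W^{1,\infty}(Q_T)}\le L$, if
$|\psi^a+\psi|\le r_1$, if $(v^a+v,z^a+z)$ ranges in a compact set $K\subset\cU$, and if the
boundary states of $u^a+w$ lie in a compact set $K'$ on which (L) holds. All constants below
may depend on $L,r_1,K,K'$, on the order $s$ of differentiation and on finitely many
derivatives of $u^a$. We may assume that $K$ contains the range of $(v^a,z^a)$. We modify the
nonlinear functions away from the relevant compact sets, so that they are smooth everywhere
and Appendix \ref{a:ineq} applies.

Given an admissible $w$, we define $\wt w=(\wt v,\wt z,\wt\psi)$ by the two uncoupled linear
problems
\begin{equation}\label{schemeH}
\pt\wt v+\mA^j\partial_j\wt v=\mf,\qquad\mb+\mB(\wt h-h)=0,
\end{equation}
\begin{equation}\label{schemeP}
\begin{gathered}
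\mS\,\pt\wt z-\partial_i(\mZ^{ij}\partial_j\wt z+\mq^i)=\mM^j\partial_jv+\mg,\\
\jp{\wt z}=0,\qquad\jp{\nu_i(\mZ^{ij}\partial_j\wt z+\mq^i)}=\mk,
\end{gathered}
\end{equation}
in which all the nonlinear functions are evaluated at $w$. The use of Newton's method for the
boundary condition is due to Majda \cite{Ma2}. We measure $w$ by
$$
\cH_s(w)=\gamma^{1/2}\|v\|_s+|h|_s,\qquad
\cP_s(w)=\gamma^{1/2}\|z\|_s+\|\nabla z\|_s,
$$
and by $\cN_s=\gamma^{1/8}\cH_s+\cP_s$. Giving unequal weights to the two components, in order
to absorb the one coupling that is not small, is a device used for the Cauchy problem in
\cite[Sect.~2.4]{AD}. The definition of $\Psi$ and \eqref{trace} give
\begin{equation}\label{basic}
\|\bw\|_s\le C\bigl(\cH_s(w)+\gamma^{-1/2}\cP_s(w)\bigr),\qquad
|z|_s\le C\gamma^{-1/4}\cP_s(w).
\end{equation}

\subsection{The linear hyperbolic problem}
The following estimate is Majda's \cite{Ma1}. Since our coefficients contain the extra
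parameter $z$, we deduce it from the standard theory of boundary value problems. For this we
represent the front as the trace of an auxiliary wave.

\begin{proposition}\label{p:hyp}
Let $w\in\cE_T$ be admissible. For all flat $\dot f$ and $\dot b$, the problem
$$
\pt\wt v+\mA^j\partial_j\wt v=\dot f\ \text{ in }Q_T,\qquad\mB\wt h=\dot b\ \text{ on }\Gamma_T
$$
has a unique flat solution $(\wt v,\wt\psi)$ and, for $\gamma\ge C$,
\begin{equation}\label{L2H}
\gamma^{1/2}\|\wt v\|_0+|\wt h|_0\le C\bigl(\gamma^{-1/2}\|\dot f\|_0+|\dot b|_0\bigr).
\end{equation}
This inequality also holds for all $(\wt v,\wt\psi)\in H^1(Q_T)\times H^1(\Gamma_T)$ that
vanish at $t=0$, with $\dot f$ and $\dot b$ defined by the equations.
\end{proposition}

\begin{proof}
Let $\mathcal D=\pt-\frac12\partial_\nu$. On the side $\Omega^+$, we add unknowns
$(\Theta,\Theta_0,\Xi)\in\R\times\R\times\R^d$, subject to
\begin{equation}\label{wave}
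\mathcal D\Theta=\Theta_0,\qquad\mathcal D\Theta_0=\Div\Xi,\qquad
\mathcal D\,\Xi_j=\partial_j\Theta_0+\tfrac12\partial_j\nu\cdot\Xi.
\end{equation}
We replace the boundary condition by the $n_1$ algebraic relations
\begin{equation}\label{bcwave}
\mB\,\bigl(\wt v^+,\ \wt v^-,\ \Theta,\ \Theta_0+\tfrac12\Xi\cdot\nu,\
\Xi-(\Xi\cdot\nu)\nu\bigr)=\dot b.
\end{equation}
The principal part of \eqref{wave} consists of two symmetric blocks with constant
multiplicities. Its normal speeds on $\Sigma$ are $-\frac32$, $-\frac12$ and $\frac12$, the
last one being simple. So $\Sigma$ is noncharacteristic and the stable subspace is a line. It
consists of the vectors
$$
(\Theta,\Theta_0,\Xi)=\phi\,\bigl(0,\ \tau+\tfrac\mu2,\ i\eta-\mu\nu\bigr),
\qquad\phi\in\mathbb C,
$$
where $\mu$ is the root of $(\tau+\frac\mu2)^2=\mu^2-|\eta|^2$ with positive real part. Such a
vector has size at most $C(|\tau|+|\eta|)|\phi|$, and the last three arguments of $\mB$ in
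\eqref{bcwave} are then $(0,\tau\phi,i\eta\phi)$. Therefore (L) gives the uniform Lopatinski
condition for the enlarged problem. Theorem \ref{t:kreiss} provides a unique flat solution,
together with a bound for $\gamma^{1/2}\|\wt v\|_0$ and for all the traces.

The field $Y=\Xi-\nabla\Theta$ satisfies $\mathcal DY_j=\frac12\partial_j\nu\cdot Y$ and
vanishes at $t=0$. The backward characteristics of $\mathcal D$ stay in $\Omega^+$, so $Y=0$.
Setting $\wt\psi=\Theta_{|\Sigma}$, we see that the argument of $\mB$ in \eqref{bcwave} is
$\wt h$. This gives a solution that satisfies \eqref{L2H}.

Conversely, let $(\wt v,\wt\psi)$ be any flat solution. The boundary is timelike for the wave
operator $\mathcal D^2-\Delta$, so the Dirichlet problem $\mathcal D^2\Theta=\Delta\Theta$,
$\Theta_{|\Sigma}=\wt\psi$ has a flat solution with bounded support \cite[Sect.~24.1]{Ho}.
Then $(\wt v,\Theta,\mathcal D\Theta,\nabla\Theta)$ solves the enlarged problem, whence
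uniqueness. Thus \eqref{L2H} holds for every flat pair, and the last claim follows by density.
\end{proof}

\subsection{The linear parabolic problem}
We now consider
\begin{equation}\label{linP}
\begin{gathered}
\mS\,\pt\wt z-\partial_i(\mZ^{ij}\partial_j\wt z+\dot q^i)=\mM^j\partial_j\dot v+\dot g,\\
\jp{\wt z}=0,\qquad\jp{\nu_i(\mZ^{ij}\partial_j\wt z+\dot q^i)}=\dot k.
\end{gathered}
\end{equation}

\begin{proposition}\label{p:par}
Let $w\in\cE_T$ be admissible. If $\dot q,\dot v,\dot g,\dot k$ are flat, then \eqref{linP} has
a unique flat solution. If only $\dot q,\dot g,\dot k\in L^2$ and $\dot v\in H^1(Q_T)$, then any
weak solution $\wt z\in H^1((0,T)\times\R^d)$ with $\wt z(0)=0$ satisfies, for $\gamma\ge C$,
\begin{multline}\label{L2P}
\gamma^{1/2}\|\wt z\|_0+\|\nabla\wt z\|_0\\
\le C\Bigl(\|\dot q\|_0+\|\dot v\|_0+\gamma^{-1/2}\|\dot g\|_0
+\gamma^{-1/4}|(\dot k,\dot v^+,\dot v^-)|_0\Bigr).
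\end{multline}
\end{proposition}

\begin{proof}
Let $\varphi\in H^1(\R^d)$, and let $\check\varphi=\varphi\circ X^{-1}$, where $X$ is built from
$\psi^a+\psi$. Assumption \textbf{A} and Plancherel's theorem give
\begin{equation}\label{coer}
\int\mZ^{ij}\partial_j\varphi\cdot\partial_i\varphi
=\int Z^{\alpha\beta}\partial_\beta\check\varphi\cdot\partial_\alpha\check\varphi
\ge\int\bar Z^{\alpha\beta}\partial_\beta\check\varphi\cdot\partial_\alpha\check\varphi
\ge c\|\nabla\varphi\|_{L^2}^2.
\end{equation}
We test \eqref{linP} with $e^{-2\gamma t}\wt z$ and use the identity
$$
\int_\Omega\mM^j\partial_j\dot v\cdot\wt z
=-\int_\Omega\dot v\cdot\partial_j\bigl((\mM^j)^T\wt z\bigr)
-\int_\Sigma\jp{\nu_j\mM^j\dot v}\cdot\wt z.
$$
The matrix $\mS$ is symmetric positive definite, and $\pt\mS$ and $\nabla\mM^j$ are bounded on
$Q_T$. Hence
\begin{multline*}
(c\gamma-C)\|\wt z\|_0^2+c\|\nabla\wt z\|_0^2
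\le C\|(\dot q,\dot v)\|_0\bigl(\|\wt z\|_0+\|\nabla\wt z\|_0\bigr)\\
+\|\dot g\|_0\|\wt z\|_0+C|(\dot k,\dot v^+,\dot v^-)|_0\,|\wt z|_0,
\end{multline*}
and \eqref{L2P} follows from the trace inequality \eqref{trace}.

For flat data, existence and regularity are classical consequences of \eqref{coer}, see
\cite{LM}. Lions' theorem gives a weak solution. Since the data are flat, one may
differentiate in time any number of times, so that $\pt^j\wt z\in L^2(0,T;H^1(\R^d))$ and
$\pt^j\wt z(0)=0$ for all $j$. Difference quotients in charts that flatten $\Sigma$ give the
tangential regularity. The normal regularity on each side follows by solving the equation for
$\partial_\nu^2\wt z$.
\end{proof}

\subsection{Estimates for the coupled scheme}
By the two propositions above, \eqref{schemeH}--\eqref{schemeP} defines $\wt w\in\cE_T$ for
each admissible $w\in\cE_T$.

\begin{proposition}\label{p:tame}
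Let $w\in\cE_T$ be admissible. Assume that $\|\wt\bw\|_{W^{1,\infty}(Q_T)}\le L$, and set
$\varepsilon=\|\wt h-h\|_{L^\infty(\Gamma_T)}$. For $s\ge1$ and $\gamma\ge C$, we have
\begin{align}
\cH_s(\wt w)&\le C\bigl((\varepsilon+\gamma^{-1/2})\cH_s(w)+\gamma^{-1/4}\cP_s(w)+R_s\bigr),
\label{tameH}\\
\cP_s(\wt w)&\le C\bigl(\cH_s(w)+\gamma^{-1/2}\cP_s(w)+R_s\bigr).\label{tameP}
\end{align}
Consequently,
\begin{equation}\label{tame}
\cN_s(\wt w)\le C_s(\varepsilon+\gamma^{-1/8})\,\cN_s(w)+C_s\gamma^{1/8}R_s.
\end{equation}
\end{proposition}

\begin{proof}
By admissibility, $\mA(\nu)$ has a bounded inverse in a layer of fixed width around $\Sigma$, in
which we may assume $|\nu|=1$. Let $\chi_1$ be a cut-off function supported in this layer and
equal to $1$ near $\Sigma$. The fields
\begin{equation}\label{fields}
D_0=\pt,\qquad D_j=\partial_j-\chi_1\nu_j\partial_\nu\quad(1\le j\le d)
\end{equation}
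are tangent to $\Gamma_T$ and span its tangent space. Below, $D^\alpha$ is any product of
exactly $s$ of them, and $\|a\|_{s,\tan}=\sum_\alpha\|D^\alpha a\|_0$. For flat functions on
$\Gamma_T$, \eqref{poinc} shows that $\sum_\alpha|D^\alpha a|_0$ is equivalent to $|a|_s$. By
\eqref{compo},
\begin{equation}\label{sources}
\begin{gathered}
\|(\mf,\mg)\|_s\le C(R_s+\|\bw\|_s+\|\nabla z\|_s),\qquad\|\mq\|_s\le C\|\bw\|_s,\\
|\mk|_s\le C(R_s+|h|_s+|z|_s).
\end{gathered}
\end{equation}

\smallskip\noindent\textbf{Step 1: tangential derivatives of $\wt v$ and $\wt\psi$.}
We have
$$
(\pt+\mA^j\partial_j)D^\alpha\wt v=D^\alpha\mf-[D^\alpha,\mA^j\partial_j]\wt v.
$$
By \eqref{sources} and \eqref{commut}, the norm $\|\cdot\|_0$ of the right-hand side is at most
$C\Lambda$, where
$$
\Lambda=R_s+\|\bw\|_s+\|\nabla z\|_s+\|\wt v\|_s.
$$
On $\Gamma_T$, set $a=(h,z)$ and $\zeta=\wt h-h$, and apply $D^\alpha$ to $\mb+\mB\zeta=0$. The
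two terms $\pm\mB D^\alpha h$ cancel, and we get
$$
\mB D^\alpha\wt h=-D^\alpha(\mb_{|w=0})-\partial_z\mb\,D^\alpha z
-(\partial_a\mB\,D^\alpha a)\zeta+\rho_\alpha.
$$
Each term of $\rho_\alpha$ is a bounded function times a nonempty product of factors
$D^\beta a$ or $D^\beta\zeta$. The orders of these factors are at most $s-1$, and their sum is at
most $s$. Such a term is bounded by $C|(a,\zeta)|_{s-1}$. This is clear if at most one factor is
differentiated. Otherwise, it follows from \eqref{moser} at order $s-2$, applied to the first
derivatives of $a$ and $\zeta$, which are bounded.

Furthermore, the boundary vector associated with $(D^\alpha\wt v,D^\alpha\wt\psi)$ differs from
$D^\alpha\wt h$ only by $[D^\alpha,\nabla_\Sigma]\wt\psi$, whose norm is at most
$C|\wt h|_{s-1}$. So \eqref{L2H} and \eqref{poinc} give
\begin{multline}\label{tanH}
\gamma^{1/2}\|\wt v\|_{s,\tan}+|\wt h|_s\\
\le C\bigl(\gamma^{-1/2}\Lambda+R_s+|z|_s+(\varepsilon+\gamma^{-1})|h|_s
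+\gamma^{-1}|\wt h|_s\bigr).
\end{multline}

\smallskip\noindent\textbf{Step 2: normal derivatives of $\wt v$.}
We have $\partial_j\wt v=D_j\wt v+\nu_j\chi_1\partial_\nu\wt v$ and
$$
\mA(\nu)\chi_1\partial_\nu\wt v=\mf-D_0\wt v-\mA^jD_j\wt v.
$$
Since $\mA(\nu)$ is invertible on the support of $\chi_1$, Lemma \ref{l:normal} applies. We use
the second term of the minimum there, and \eqref{sources} at order $s-1$. With \eqref{poinc},
this gives
$$
\|\wt v\|_s\le C\bigl(\|\wt v\|_{s,\tan}+\gamma^{-1}\Lambda\bigr).
$$
We insert this in \eqref{tanH}. For large $\gamma$, the terms $\gamma^{-1/2}\|\wt v\|_s$ and
$\gamma^{-1}|\wt h|_s$ are absorbed by the left-hand side. Then \eqref{basic} yields
\eqref{tameH}.

\smallskip\noindent\textbf{Step 3: tangential derivatives of $\wt z$.}
Let $\cQ^i=\mZ^{ij}\partial_j\wt z+\mq^i$. By \eqref{compo},
$$
\|\cQ\|_s\le C(\|\nabla\wt z\|_s+\|\bw\|_s).
$$
The function $D^\alpha\wt z$ has no jump, and it solves \eqref{linP} with $\dot v=D^\alpha v$ and
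\begin{align*}
\dot q^i&=D^\alpha\mq^i+[D^\alpha,\mZ^{ij}\partial_j]\wt z,\\
\dot g&=D^\alpha\mg+[D^\alpha,\mM^j\partial_j]v-[D^\alpha,\mS]\pt\wt z
+[D^\alpha,\partial_i]\cQ^i,\\
\dot k&=D^\alpha\mk-[D^\alpha,\nu_i]\,\jp{\cQ^i}.
\end{align*}
The first derivatives of $v$ and $\wt z$ are bounded. Hence \eqref{sources}, \eqref{commut} and
\eqref{trace} give
\begin{align*}
\|\dot q\|_0+\|\dot v\|_0&\le C(\|\bw\|_s+\|\wt z\|_s),\\
\|\dot g\|_0&\le C(R_s+\|\bw\|_s+\|\nabla z\|_s+\|\wt z\|_s+\|\cQ\|_s),\\
|(\dot k,\dot v^+,\dot v^-)|_0&\le C(R_s+|h|_s+|z|_s+\gamma^{-1/2}\|\cQ\|_s).
\end{align*}
From \eqref{L2P} and \eqref{basic}, we deduce that
\begin{equation}\label{tanP}
\gamma^{1/2}\|\wt z\|_{s,\tan}+\|\nabla\wt z\|_{s,\tan}\le C\Lambda',
\end{equation}
where $\Lambda'=R_s+\cH_s(w)+\gamma^{-1/2}(\cP_s(w)+\cP_s(\wt w))$. We have also used that
$\|[D^\alpha,\nabla]\wt z\|_0\le C\|\wt z\|_s\le C\Lambda'$.

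\smallskip\noindent\textbf{Step 4: normal derivatives of $\wt z$.}
Put $Y_j=\partial_j\wt z$. Using \eqref{fields} twice, and $\partial_lY_j=\partial_jY_l$, we find
\begin{equation}\label{hess}
\partial_iY_j=D_iY_j+\chi_1\nu_i\nu_lD_jY_l+\nu_i\nu_j\,\omega,
\qquad\omega=\chi_1^2\,\nu_l\,\partial_\nu Y_l.
\end{equation}
The equation for $\wt z$ reads $\mZ^{ij}\partial_iY_j=\ell$, with
$$
\ell=\mS\,\pt\wt z-(\partial_i\mZ^{ij})\partial_j\wt z-\partial_i\mq^i-\mM^j\partial_jv-\mg.
$$
This function is flat and bounded. By \eqref{moser}, \eqref{compo} and \eqref{sources},
$$
\|\ell\|_{s-1}\le C(\|\wt z\|_s+\|\bw\|_s+R_s)\le C\Lambda'.
$$
We insert \eqref{hess} in the equation and invert $\nu_i\nu_j\mZ^{ij}$ on the support of
$\chi_1$. This expresses $\omega$, and then all of $\nabla Y$, in terms of $\ell$ and of the
$D_jY$. We apply Lemma \ref{l:normal} to $Y$, now with the first term of the minimum. With
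\eqref{tanP}, we obtain $\|\nabla\wt z\|_s\le C\Lambda'$. Finally, by \eqref{poinc},
$$
\gamma^{1/2}\|\wt z\|_s\le C\gamma^{1/2}\bigl(\|\pt^s\wt z\|_0+\|\nabla\wt z\|_{s-1}\bigr)
\le C\Lambda'.
$$
Hence $\cP_s(\wt w)\le C\Lambda'$, which gives \eqref{tameP} for large $\gamma$. Adding
$\gamma^{1/8}$ times \eqref{tameH} gives \eqref{tame}.
\end{proof}

Differences are estimated at the level $s=0$.

\begin{proposition}\label{p:diff}
Let $w$ and $\wt w$ be as in Proposition \ref{p:tame}. Let $(w',\wt w')$ be another pair that
satisfies \eqref{schemeH} and the weak form of \eqref{schemeP}. We only assume that $w'$ and
$\wt w'$ are in $H^1$ and vanish at $t=0$, that $\jp{z'}=\jp{\wt z'}=0$, and that $\bw'$ and
$\wt\bw'$ are bounded by $L$ in $W^{1,\infty}(Q_T)$. Then, for $\gamma\ge C$,
\begin{equation}\label{diff}
\cN_0(\wt w'-\wt w)\le C(\varepsilon'+\gamma^{-1/8})\,\cN_0(w'-w),
\end{equation}
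where $\varepsilon'=\|h'-h\|_{L^\infty(\Gamma_T)}+\|\wt h'-h'\|_{L^\infty(\Gamma_T)}$.
\end{proposition}

\begin{proof}
Let $\delta$ denote the primed quantity minus the unprimed one. Then
\begin{gather*}
(\pt+\mA^j\partial_j)\delta\wt v=\delta\mf-\delta\mA^j\,\partial_j\wt v'
=O(|\delta\bw|+|\nabla\delta z|),\\
\mB\,\delta\wt h=-(\delta\mb-\mB\,\delta h)-\delta\mB\,(\wt h'-h')
=O(\varepsilon'|\delta h|+|\delta z|).
\end{gather*}
Likewise, $\delta\wt z$ is a weak solution of \eqref{linP} with $\dot v=\delta v$ and
\begin{gather*}
\dot q^i=\delta\mq^i+\delta\mZ^{ij}\,\partial_j\wt z'=O(|\delta\bw|),\qquad
\dot k=\delta\mk=O(|\delta h|+|\delta z|),\\
\dot g=\delta\mg+\delta\mM^j\,\partial_jv'-\delta\mS\,\pt\wt z'
=O(|\delta\bw|+|\nabla\delta z|).
\end{gather*}
Therefore \eqref{L2H}, \eqref{L2P} and \eqref{basic} give
\begin{align*}
\cH_0(\delta\wt w)&\le C\bigl((\varepsilon'+\gamma^{-1/2})\cH_0(\delta w)
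+\gamma^{-1/4}\cP_0(\delta w)\bigr),\\
\cP_0(\delta\wt w)&\le C\bigl(\cH_0(\delta w)+\gamma^{-1/2}\cP_0(\delta w)\bigr),
\end{align*}
and \eqref{diff} follows.
\end{proof}

\subsection{The proof of existence}
By Assumption \textbf{B} and Lemma \ref{l:L}, there are $T_0,L>0$ and compact sets $K,K'$ such
that every $w\in\cE_T$ with $T\le T_0$ and $\|\bw\|_{W^{1,\infty}(Q_T)}\le L$ is admissible.
This fixes the constants in the above estimates. We set $w_0=0$ and $w_{k+1}=\wt{w_k}$.

\smallskip\noindent\textbf{Step 1: a uniform bound.}
Fix an integer $s_0>(d+3)/2$ and take $\gamma=1/T$, so that $e^{-\gamma t}\ge e^{-1}$ on
$[0,T]$. By Sobolev's embedding and \eqref{basic}, there is $C_*$ such that
\begin{equation}\label{sob}
\|\bw\|_{W^{1,\infty}(Q_{T'})}\le C_*\,\cN_{s_0}(w)
\end{equation}
for all $T'\le T$ and $w\in\cE_{T'}$, the norm being computed on $[0,T']$. Let
$\kappa\in(0,L]$. We claim that, for small $\kappa$ and then small $T$,
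\begin{equation}\label{ind}
\cN_{s_0}(w_k)\le\kappa/(2C_*)\quad\text{for all }k.
\end{equation}
Assume this at rank $k$. Then $w_k$ is admissible, so $w_{k+1}\in\cE_T$ is defined. The function
$m(T')=\|\bw_{k+1}\|_{W^{1,\infty}(Q_{T'})}$ is continuous and tends to $0$ with $T'$. As long as
$m(T')\le\kappa$, we may apply \eqref{tame} on $[0,T']$, with $\varepsilon\le C\kappa$. Since
$R_{s_0}\le\gamma^{-1}R_{s_0+1}\le CT$, we get on $[0,T']$
$$
\cN_{s_0}(w_{k+1})\le C(\kappa+T^{1/8})\frac{\kappa}{2C_*}+CT^{7/8}\le\frac\kappa{2C_*},
$$
provided that $\kappa$ and then $T$ are small, independently of $k$. By \eqref{sob}, this implies
$m(T')\le\kappa/2$. Hence the bound holds up to $T'=T$, which proves \eqref{ind}.

\smallskip\noindent\textbf{Step 2: convergence.}
Decreasing $\kappa$ and $T$ if necessary, we get from \eqref{diff} that
$$
\cN_0(w_{k+2}-w_{k+1})\le\tfrac12\,\cN_0(w_{k+1}-w_k).
$$
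So $(\bw_k)$ converges in $L^2(Q_T)$. It is bounded in $H^{s_0}(Q_T)$, and thus it converges
uniformly on each side, up to $\Gamma_T$. In particular,
$\varepsilon_k=\|h_{k+1}-h_k\|_{L^\infty}$ tends to $0$.

\smallskip\noindent\textbf{Step 3: smoothness.}
The time $T$ is now fixed, and we release the relation $\gamma=1/T$. Given $s$, choose $\gamma$
so large that \eqref{tame} holds and $C_s\gamma^{-1/8}\le\frac14$. For large $k$ we also have
$C_s\varepsilon_k\le\frac14$, whence
$$
\cN_s(w_{k+1})\le\tfrac12\,\cN_s(w_k)+C_s\gamma^{1/8}R_s.
$$
Each $\cN_s(w_k)$ is finite, so the sequence is bounded in every $H^s$. By interpolation, it
converges in $H^\infty$ to some admissible $w\in\cE_T$. Passing to the limit in
\eqref{schemeH}--\eqref{schemeP}, we see that $w$ solves \eqref{fix}. Hence $u^a+w$ gives a
smooth front solution. Its shocks are uniformly stable by Lemma \ref{l:L}.

\subsection{Uniqueness and continuous dependence}
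Consider a second front solution with the same data. We choose $r_1$ and $\chi$ suited to both
solutions, and we denote by $w$ and $w'$ their differences with $u^a$. Then $w$ is flat and
admissible and, for a suitable $L$, Proposition \ref{p:diff} applies with $\wt w=w$ and
$\wt w'=w'$.

Let $t_1$ be the largest time such that $w=w'$ on $[0,t_1]$, and suppose that $t_1<T$. The
function $h'-h$ is Lipschitz and vanishes on $[0,t_1]$. This is true even if $t_1=0$, because
$\jp{v_0}\ne0$, so that the relation $\mb=0$ determines the initial speed. On $[0,T']$ we thus
have $\varepsilon'\le C(T'-t_1)$. For large $\gamma$ and small $T'-t_1>0$, \eqref{diff} gives
$\cN_0(w'-w)\le\frac12\cN_0(w'-w)$. Hence $w=w'$ on $[0,T']$, a contradiction.

\smallskip
Next, let $U_0^m-U_0\to0$ in $H^\infty(\Omega)$. For each $j$, the coefficients $u_j^m$ converge
to $u_j$. We can therefore use the same $\lambda_j$ in \eqref{borel} for all large $m$, and then
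$u^{a,m}-u^a\to0$ in $H^\infty$. Only finitely many derivatives of $u^a$ enter the choice of
$\kappa$ and $T$. So, by keeping the first $\lambda_j$ unchanged and leaving a margin in that
choice, we obtain solutions $w^m$ on $[0,T]$ for large $m$, with
$\|\bw^m\|_{W^{1,\infty}}\le\kappa$. Inequality \eqref{tame} with $\wt w=w=w^m$ and
$\varepsilon=0$ shows that they are bounded in every $H^s$.

Now $w^m$ solves the problem attached to $u^a$, up to extra terms in $\mf,\mg,\mq,\mb,\mk$ that
tend to $0$ in $L^2$. The proof of Proposition \ref{p:diff} thus gives
$\cN_0(w^m-w)\le\frac12\cN_0(w^m-w)+o(1)$. Convergence in $H^\infty$ follows by interpolation.

\subsection{The continuation criterion}
Choose $r_1<r_0$ larger than the supremum of the displacement of the front on $[0,T^*)$. The
solution $u$ has the same Taylor series as $u^a$ at $t=0$, so $w=u-u^a$ is flat. By the
hypotheses and Lemma \ref{l:L}, it is admissible on $[0,T']$, with $L,K,K'$ independent of
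$T'<T^*$. We apply \eqref{tame} with $\wt w=w$, so that $\varepsilon=0$. For each $s$ and for
large $\gamma$, we get
$$
\cN_s(w)\le2C_s\gamma^{1/8}R_s,
$$
uniformly in $T'$. Hence $(U,\psi)$ is a smooth front solution on $[0,T^*]$.

The data $U(T^*)$, with front $\Sigma(T^*)$, satisfy Assumption \textbf{B}. They are compatible
because they come from a smooth solution. The existence part gives a solution after $T^*$, whose
front is still a normal graph over $\Sigma$ for a short time. The two solutions have the same
Taylor series at $T^*$, since this series is determined by the data. So they join smoothly, and
Theorem \ref{t:main} is proved. \qed

\section{Application to heat-conducting gases and resistive plasmas}\label{s:appli}

\subsection{The Euler--Fourier system}
Let $\rho$, $u$ and $\theta$ be the density, velocity and temperature of an inviscid gas, and
let $E=\rho(e+|u|^2/2)$. The equations are
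\begin{equation}\label{EF}
\left\{\begin{aligned}
&\pt\rho+\Div(\rho u)=0,\\
&\pt(\rho u)+\Div(\rho u\otimes u)+\nabla p=0,\\
&\pt E+\Div\bigl((E+p)u\bigr)=\Div(k\nabla\theta).
\end{aligned}\right.
\end{equation}

\noindent\textbf{Assumption C.} The functions $p$, $e$ and $k$ of $(\rho,\theta)$ are smooth on
$(0,\infty)^2$, with $c^2:=\partial_\rho p>0$, $\partial_\theta e>0$ and $k>0$.

\smallskip
We take $v=(\rho,\rho u)$, $z=\theta$ and $W=E$. The reduced system is the barotropic Euler
system with pressure $p(\cdot,\theta)$, and $\partial_zW=\rho\,\partial_\theta e$. So Assumption
\textbf{A} holds.

An \emph{isothermal shock} is a discontinuity with $\jp\theta=0$, which is crossed by the gas
and conserves mass and momentum. We use the indices $a$ and $b$ for the states ahead of and
behind it, and we denote by $V_a,V_b>0$ the normal speeds of the gas relative to the front. The
shock is \emph{compressive} if $\rho_b>\rho_a$.

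\begin{theorem}\label{t:EF}
Let Assumption \textbf{C} hold. Consider compatible data that satisfy the first item of
Assumption \textbf{B}. Suppose that their jump at each point of $\Sigma$ is a compressive
isothermal shock such that
\begin{equation}\label{condEF}
V_a>c_a,\qquad V_b<c_b,\qquad p_b-p_a<\rho_bc_b^2.
\end{equation}
Then all the conclusions of Theorem \ref{t:main} hold for \eqref{EF}. If $p$ is convex with
respect to $\rho$, then every compressive isothermal shock satisfies \eqref{condEF}.
\end{theorem}

The last statement covers the ideal gas $p=R\rho\theta$, with any internal energy and
conductivity allowed by Assumption \textbf{C}. It also covers radiation hydrodynamics in the
equilibrium diffusion regime, where a multiple of $\theta^4$ is added to the pressure.

\begin{proof}
Conditions \eqref{condEF} are Majda's conditions \cite{Ma1} for the uniform stability of a
barotropic shock. We recall the computation. Orient $N$ along the flow, and use a Galilean frame
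in which $\sigma$ and the tangential velocity vanish. Write $\rho,V,c$ for $\rho_b,V_b,c_b$.
Then $\E^-=\{0\}$. In terms of the perturbations $(\dot\rho,\dot u_{\tan},\dot u_N)$, the space
$\E^+$ is generated by the vorticity modes and the decaying acoustic mode. It is the hyperplane
\begin{equation}\label{Eplus}
\rho\,(\tau\dot u_N-iV\eta\cdot\dot u_{\tan})=c\,\omega\,\dot\rho,
\end{equation}
where $\omega^2=\tau^2+(c^2-V^2)|\eta|^2$ and $\re\omega>0$. This description extends
continuously to $\re\tau=0$, $(\tau,\eta)\neq0$. By compactness, it suffices to prove that the
map in \eqref{majda} is injective for $\re\tau\ge0$ and $(\tau,\eta)\neq0$. Its kernel is given
by \eqref{Eplus} and
\begin{gather*}
\rho\dot u_N+V\dot\rho=\tau\jp\rho\phi,\qquad2\rho V\dot u_N+(V^2+c^2)\dot\rho=0,\\
\rho V\dot u_{\tan}=i\jp p\,\eta\,\phi.
\end{gather*}
We solve these equations for $(\dot\rho,\dot u)$ and insert the result in \eqref{Eplus}. Using
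$\jp p=\rho V(V_a-V)=VV_a\jp\rho$, we obtain $\Delta(\tau,\eta)\phi=0$, where
$$
\Delta(\tau,\eta)=(c\tau+V\omega)^2+(c^2-V^2)\rho^{-1}\jp p\,|\eta|^2.
$$
If $\eta=0$, then $\Delta=(c+V)^2\tau^2\ne0$. If $\eta\neq0$ and $\Delta=0$, then $c\tau+V\omega$
is purely imaginary, and so are $\tau$ and $\omega$. Their imaginary parts do not have opposite
signs, and $|\tau|^2\ge(c^2-V^2)|\eta|^2$. Hence
$|c\tau+V\omega|^2\ge c^2(c^2-V^2)|\eta|^2$, which contradicts $\jp p<\rho c^2$.

Finally, if $p$ is convex in $\rho$, then $c_a^2\le\jp p/\jp\rho\le c_b^2$. The jump relations
give
$$
V_a^2=\frac{\rho_b}{\rho_a}\frac{\jp p}{\jp\rho}>c_a^2,\qquad
V_b^2=\frac{\rho_a}{\rho_b}\frac{\jp p}{\jp\rho}<c_b^2,
$$
and we also have $\jp p\le c_b^2\jp\rho<\rho_bc_b^2$.
\end{proof}

\subsection{Resistive magnetohydrodynamics}
Let $d=3$. Consider an inviscid polytropic gas, for which $p$ is a positive constant times
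$\rho e$, carrying a magnetic field $B$, with constant resistivity $\lambda>0$:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\pt\rho+\Div(\rho u)=0,\\
&\pt(\rho u)+\Div(\rho u\otimes u)+\nabla p=\curl B\times B,\\
&\pt E+\Div\bigl((E+p)u\bigr)=u\cdot(\curl B\times B)+\lambda|\curl B|^2,\\
&\pt B-\curl(u\times B)=\lambda\Delta B,\qquad\Div B=0.
\end{aligned}\right.
\end{equation}
The phase space is defined by $\rho>0$ and $e>0$.

\begin{theorem}\label{t:MHD}
Consider compatible data that satisfy the first item of Assumption \textbf{B}, with $B_0$
continuous and divergence free. Suppose that the jump of $(\rho_0,u_0,e_0)$ at each point of
$\Sigma$ is a compressive shock of the Euler equations. Then all the conclusions of Theorem
\ref{t:main} hold for \eqref{MHD}.
\end{theorem}

\begin{proof}
Without the constraint $\Div B=0$, System \eqref{MHD} has the form \eqref{sys}, with
$v=(\rho,\rho u,E)$ and $z=W=B$. The reduced system is the full Euler system, so Assumption
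\textbf{A} holds. All compressive shocks of a polytropic gas are uniformly stable, see \cite{Ma1}
or \cite[Chap.~15]{BGS}. Hence Theorem \ref{t:main} applies. The function $\Div B$ belongs to
$C([0,T];L^2(\R^3))$ and solves the heat equation in the sense of distributions, with zero data.
So it vanishes.
\end{proof}

There is no condition on the size or the direction of $B_0$. In ideal magnetohydrodynamics, by
contrast, the stability of a shock depends on the magnetic field, see \cite{MZ} and the
references therein.

\appendix

\section{Inequalities in weighted Sobolev spaces}\label{a:ineq}

Here $a$, $a_i$, $Y$ and $\ell_j$ are flat functions. Integrating
$\pt(e^{-2\gamma t}|a|^2)$ gives $\gamma\|a\|_0\le\|\pt a\|_0$, and likewise on $\Gamma_T$. Hence
\begin{equation}\label{poinc}
\gamma\|a\|_s\le\|\pt a\|_s\le\|a\|_{s+1},\qquad\gamma|a|_s\le|\pt a|_s\le|a|_{s+1}.
\end{equation}
The usual trace inequality, applied at each time, gives
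\begin{equation}\label{trace}
|a^\pm|_s^2\le C\|a\|_s\bigl(\|a\|_s+\|\nabla a\|_s\bigr)\le C\gamma^{-1}\|a\|_{s+1}^2.
\end{equation}
The first inequality in \eqref{trace} does not require flatness.

\begin{lemma}
If $|\alpha_1|+\dots+|\alpha_m|\le s$, then
\begin{equation}\label{moser}
\|\partial^{\alpha_1}a_1\cdots\partial^{\alpha_m}a_m\|_0
\le C\sum_i\|a_i\|_s\prod_{j\ne i}\|a_j\|_{L^\infty}.
\end{equation}
Let $\Phi(t,x,a)$ be smooth on each side, with all derivatives bounded when $a$ is bounded.
Then, with $C$ depending on $\|a\|_{L^\infty}$,
\begin{equation}\label{compo}
\begin{gathered}
\|\Phi(\cdot,a)-\Phi(\cdot,0)\|_s\le C\|a\|_s,\\
\|\Phi(\cdot,a)Y\|_s\le C\bigl(\|Y\|_s+\|Y\|_{L^\infty}\|a\|_s\bigr).
\end{gathered}
\end{equation}
If $D$ is a scalar differential operator of order $s\ge1$ whose coefficients are bounded with
all their derivatives, then, with $C$ depending on $\|a\|_{W^{1,\infty}}$,
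\begin{equation}\label{commut}
\|[D,\Phi(\cdot,a)]Y\|_0\le C\bigl(\|Y\|_{s-1}+\|Y\|_{L^\infty}\|a\|_s\bigr).
\end{equation}
The same inequalities hold on $\Gamma_T$.
\end{lemma}

\begin{proof}
Extend the functions by zero to negative times. The classical Gagliardo--Nirenberg--Moser
inequality, that is, \eqref{moser} without weight, holds on $(-\infty,t)\times\Omega^\pm$. Its
constant does not depend on $t$, by translation invariance. (The same is true of Sobolev's
embedding.) The weighted version follows from the identity
$$
\|e^{-\gamma t}b\|_{L^2(Q_T)}^2=e^{-2\gamma T}\|b\|^2_{L^2(Q_T)}
+2\gamma\int_0^Te^{-2\gamma t}\|b\|^2_{L^2(Q_t)}\,dt.
$$
The chain rule then gives \eqref{compo}. In the commutator, at least one derivative falls on
$\Phi(\cdot,a)$. So \eqref{commut} follows from \eqref{moser} at order $s-1$, applied to $Y$ and
to the first derivatives of $a$.
\end{proof}

The next lemma recovers all derivatives from the tangential ones \eqref{fields}.

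\begin{lemma}\label{l:normal}
Suppose that $\partial_jY=\sum_{l=0}^d\Phi_{jl}(\cdot,a)D_lY+\ell_j$ for $1\le j\le d$. Then, for
$s\ge1$ and with $C$ depending on $\|a\|_{W^{1,\infty}}$,
$$
\|Y\|_s\le C\bigl(\|Y\|_{s,\tan}+\|\ell\|_{s-1}+\|Y\|_{s-1}+M\bigr),
$$
where $M=\min\bigl(\|Y\|_{L^\infty}\|a\|_s,\ \|Y\|_{W^{1,\infty}}\|a\|_{s-1}\bigr)$.
\end{lemma}

\begin{proof}
Let $I_m$ be the sum of the norms $\|\partial_x^\beta D^\alpha Y\|_0$, where $|\beta|=m$ and
$D^\alpha$ is a product of $s-m$ tangential fields. For $m\ge1$, we apply to the hypothesis an
operator $D$ made of $m-1$ space derivatives and $s-m$ tangential fields. Changing the order of
the vector fields costs $C\|Y\|_{s-1}$.

The commutator $[D,\Phi_{jl}(\cdot,a)]D_lY$ is bounded by $C(\|Y\|_{s-1}+M)$. Indeed,
\eqref{commut} at order $s-1$ gives the second term of the minimum. The first one comes from
\eqref{moser} at order $s-1$, applied to $Y$ and to the first derivatives of $a$. Hence
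$$
I_m\le C\bigl(I_{m-1}+\|\ell\|_{s-1}+\|Y\|_{s-1}+M\bigr).
$$
We conclude by induction, since $I_0=\|Y\|_{s,\tan}$ and
$\|Y\|_s\le\|Y\|_{s-1}+\sum_{m=0}^sI_m$.
\end{proof}

\section{Linear hyperbolic boundary value problems}\label{a:kreiss}

On each side of $\Sigma$, consider a first order system whose size may depend on the side. The
two systems are coupled by algebraic conditions:
\begin{equation}\label{ibvp}
\begin{aligned}
&\pt Y+\mathcal A^j(x,\mathbf a)\partial_jY+\mathcal C(x)Y=\dot f&&\text{in }Q_T,\\
&\mathcal B(x,\mathbf a^+,\mathbf a^-)(Y^+,Y^-)=\dot b&&\text{on }\Gamma_T.
\end{aligned}
\end{equation}
The matrices are smooth functions of their arguments, independent of $x$ for large $|x|$. The
parameter $\mathbf a(t,x)$ is smooth on each side, has bounded derivatives and ranges in a
compact set.

\begin{theorem}\label{t:kreiss}
Assume the following.
\begin{enumerate}
\item The matrices $\mathcal A^j$ are block diagonal, and each block is Friedrichs symmetrizable
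with characteristics of constant multiplicity.
\item On a compact set that contains the boundary values of $(x,\mathbf a^+,\mathbf a^-)$, the
matrices $\nu_j\mathcal A^j$ are invertible and the uniform Lopatinski condition holds. That is,
the restriction of $\mathcal B$ to the product of the two stable subspaces is an isomorphism,
whose inverse is bounded uniformly in $\re\tau>0$ and $\eta\perp\nu$.
\end{enumerate}
Then, for all flat $\dot f$ and $\dot b$, Problem \eqref{ibvp} has a unique flat solution, and
$$
\gamma^{1/2}\|Y\|_0+|(Y^+,Y^-)|_0\le C\bigl(\gamma^{-1/2}\|\dot f\|_0+|\dot b|_0\bigr)
\quad\text{for }\gamma\ge C.
$$
The constant depends on $\mathbf a$ only through its Lipschitz norm and the above compact sets.
\end{theorem}

This is Kreiss' theorem \cite{Kr} in its present form. Under (1), all characteristic roots are
geometrically regular, so that Majda's block structure condition holds, see \cite{Me00} and
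\cite[Sect.~3.2]{MZ}. This provides Kreiss symmetrizers, as well as the continuous extension of
the stable subspaces to $\re\tau=0$. Well-posedness in $L^2$ for Lipschitz coefficients is proved
in \cite{Me17}, see also \cite{Me01} and \cite[Chap.~9]{BGS}. For the regularity of solutions
when the coefficients are smooth, see \cite{RM} and \cite[Chap.~7]{CP}.

These results are usually stated in a half-space, and the above form follows by the usual
localization. Near a point of $\Sigma$, one flattens $\Sigma$ and reflects one side onto the
other, which preserves (1) and (2). Away from $\Sigma$, one uses the Friedrichs symmetrizer. A
partition of unity only creates terms of order zero, which are absorbed for large $\gamma$.

\end{document}
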